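\documentclass[11pt, oneside,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage,lmodern,hyperref}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ini}{in}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Stanley's $h$-vector conjecture for matroids with a doubled basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
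\maketitle

\begin{abstract}
Stanley conjectured in 1977 that the $h$-vector of a matroid independence complex is a pure $O$-sequence. We prove this for every matroid that has a basis in which each element is parallel to some other element. There is no condition on the rank, on representability, or on the lattice of flats. In particular, every matroid of rank $d$ satisfies the conjecture once at most $d$ parallel elements are added. The order ideal is the set of standard monomials of an algebra in characteristic two. We also prove the conjecture for every matroid in which each series class is at least as large as all the preceding ones together. The general conjecture remains open.
\end{abstract}

\section{Introduction}

The independence complex of a matroid of rank $d$ is homotopy equivalent to a wedge of $h_d$ spheres, where $(h_0,\dots,h_d)$ is its $h$-vector. Castillo and Samper \cite{CS} showed that $d$ and a positive value of $h_d$ determine a loopless matroid up to finitely many choices. Their starting point was a conjecture of Stanley \cite{Stanley77}, which would explain why the top entry has so much control over the others. It asserts that the $h$-vector of a matroid is a \emph{pure $O$-sequence}: there are $h_d$ monomials of degree $d$ that have, all together, exactly $h_i$ divisors of degree $i$ for every $i$. (Coloops should be removed first.) The finiteness theorem is one consequence of this statement. Our subject is the statement itself.

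The conjecture has been established for cographic matroids \cite{Merino}, lattice path matroids \cite{Schweig}, cotransversal matroids \cite{Oh13}, positroids \cite{HLO}, paving matroids \cite{MNRV}, internally perfect matroids \cite{Dall} and truncations \cite{CKV}. It is also known in rank at most four \cite{HSZ,KS}, in corank two \cite{DKK}, and when $h_d\le 5$ \cite{CKV}. The most recent progress comes from the cycle systems of Corry, Dochtermann, McClain, Perkinson and Yi \cite{CDMPY} and their relaxation by Oh \cite{Oh26}. The latter covers coned, biconed and triconed graphs, and its introduction surveys the state of the problem.

Each of these classes places a restriction on the lattice of flats. We prove the conjecture for two classes that arise by extending a completely arbitrary matroid, in parallel or in series. We do not settle it in general.

\subsection{Parallel extensions}

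Say that a basis of a matroid $M$ is \emph{doubled} if each of its elements is parallel to another element of $M$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $M$ be a matroid of rank $d$ with a doubled basis. Then the $h$-vector of $M$ is a pure $O$-sequence. Moreover, it is realized by an order ideal that has an M-shelling by Boolean intervals.
\end{theorem}

The second sentence gives, for these matroids, the stronger conclusion proposed by Chari \cite[Conjecture 3]{Chari}. The hypothesis concerns only $2d$ elements, and the rest of the matroid is unconstrained.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Every matroid of rank $d$ has a parallel extension by at most $d$ elements that satisfies Stanley's conjecture. Hence every geometric lattice is the lattice of flats of a matroid that satisfies it.
\item The conjecture holds for every multigraph that has a spanning tree made of multiple edges.
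\item Any counterexample has a cocircuit none of whose elements is parallel to another element.
\end{enumerate}
\end{corollary}

A variant in which the parallel copies are subdivided produces simple matroids; see Corollary~\ref{cor:ears}.

Most of the proofs cited above construct the monomials combinatorially from the bases. Ours takes the standard monomials of an ideal. The usual obstacle to this approach is that passing to an initial ideal destroys purity. Constantinescu, Kahle and Varbaro \cite[Section 1]{CKV} show that the generic initial ideal fails already for the dual Fano matroid, and they suggest looking for a less generic one, built from a change of coordinates with a block structure. We find such a construction for matroids with a doubled basis. The parallel pairs yield $d$ linear forms of square zero. In characteristic two their generic combinations still have square zero, and these combinations satisfy an exactness property that the reverse lexicographic order preserves.

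\subsection{Shellable complexes}

The argument uses little about matroids. For a simplicial complex $\Delta$ and a set $W$ of vertices, let $\Delta^W$ be the complex in which each vertex of $W$ is replaced by two non-adjacent copies.

\begin{theorem}\label{thm:complex}
Let $\Delta$ be a shellable complex whose facets have $d$ vertices, and let $W$ be a set of vertices. Suppose that for every face $P$ of $\Delta$ the complex
\[
\Delta_P=\{J\subseteq W : J\cup P\in\Delta\}
\]
is shellable, with facets of size at least $d-|P|$. Then the $h$-vector of $\Delta^W$ is realized by a pure order ideal of degree $d$ that has an M-shelling by Boolean intervals.
\end{theorem}

The hypothesis on $W$ always holds for the set of all vertices. So the theorem also applies to the other two families studied in \cite{CS}, broken circuit complexes and order complexes of geometric lattices, once their vertices are doubled; see Corollary~\ref{cor:numeric}.

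\subsection{Series extensions}

Matroids with prescribed series classes, or dually with prescribed parallel classes, were studied by Constantinescu and Varbaro \cite{CV} and in \cite{CKV}. The latter paper proves the conjecture when the number of series classes exceeds the corank by at most two. We allow any number of classes, in any position, and restrict their sizes instead.

\begin{theorem}\label{thm:series}
Let $M$ be a coloop free matroid whose series classes have sizes $w_1,\dots,w_n$. If $w_k\ge w_1+\dots+w_{k-1}$ for all $k$, then the $h$-vector of $M$ is a pure $O$-sequence.
\end{theorem}

Section 2 fixes the notation. Section 3 develops a criterion for a Hilbert function to be a pure $O$-sequence, and Section 4 uses it to prove Theorems~\ref{thm:main} and~\ref{thm:complex}. Section 5 is independent of these two and proves Theorem~\ref{thm:series}. Section 6 collects some questions.

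\section{Definitions and notation}

We follow \cite{greenbook} for simplicial complexes and \cite{Oxley} for matroids. Throughout, $K$ is an infinite field of characteristic two and $[\ell]_t=1+t+\dots+t^{\ell-1}$.

\subsection{Simplicial complexes}

All complexes are pure. If the facets of $\Delta$ have $d$ vertices, its \emph{$h$-polynomial} is
\[
h(\Delta,t)=\sum_{i=0}^d h_it^i=\sum_{F\in\Delta}t^{|F|}(1-t)^{d-|F|}.
\]
The \emph{star} of a face $J$ is $\st J=\{P: P\cup J\in\Delta\}$, and its \emph{link} $\lk J$ consists of the faces of the star that are disjoint from $J$. The two have the same $h$-polynomial.

A \emph{shelling} is an ordering of the facets with the following property. For each facet $F$ there is a set $R\subseteq F$ such that the faces of $F$ that lie in no earlier facet are exactly those containing $R$. Stars and links in a shellable complex are shellable. The face ring $K[\Delta]$ of a shellable complex is Cohen--Macaulay of Krull dimension $d$, with Hilbert series $h(\Delta,t)/(1-t)^d$ \cite[Chapters II and III]{greenbook}.

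Given a set $W$ of vertices, introduce a new vertex $w'$ for each $w\in W$. The faces of $\Delta^W$ are the sets obtained from a face $F$ of $\Delta$ by replacing some subset $J\subseteq F\cap W$ by its primed copy. They correspond to pairs $(J,G)$ with $J\subseteq W$ a face and $G\in\lk J$. Therefore
\begin{equation}\label{eq:double}
h(\Delta^W,t)=\sum_{J\in\Delta,\ J\subseteq W}t^{|J|}\,h(\lk J,t).
\end{equation}

\subsection{Matroids}

The independence complex $\II(M)$ of a matroid $M$ is shellable \cite{bjorner}. We write $h(M,t)$ for its $h$-polynomial. This polynomial is unchanged by deleting loops and coloops, and $h(M,t)=h(M\backslash e,t)+t\,h(M/e,t)$ for any other element $e$. Two elements are \emph{in series} if they form a cocircuit.

\begin{lemma}\label{lem:series}
Let $F$ be a set of $\ell\ge1$ elements of $M$ that are pairwise in series and are not coloops. Then
\[
h(M,t)=[\ell]_t\,h(M\backslash F,t)+t^\ell\, h(M/F,t),
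\]
where the second term is omitted if $F$ is dependent.
\end{lemma}

\begin{proof}
For $\ell=1$ this is the rule above. If $\ell>1$ and $e\in F$, then the elements of $F\setminus e$ are coloops of $M\backslash e$. Hence $h(M,t)=h(M\backslash F,t)+t\,h(M/e,t)$. Now apply induction to the set $F\setminus e$ in $M/e$.
\end{proof}

\subsection{Order ideals}

An \emph{order ideal} is a finite nonempty set $\OO$ of monomials that is closed under taking divisors. It is \emph{pure of degree $d$} if all its maximal elements have degree $d$, and it \emph{realizes} the polynomial $\sum_{u\in\OO}t^{\deg u}$. An \emph{M-shelling} \cite{Chari} of a pure order ideal is an ordered partition into intervals of the divisibility order, such that each interval ends at a maximal monomial and each initial union of intervals is an order ideal.

Let $\bbb$ be a homogeneous ideal in a polynomial ring, and let $\ini(\bbb)$ be its initial ideal for the reverse lexicographic order. The monomials outside $\ini(\bbb)$ are called \emph{standard}, and they form a basis of the quotient ring. If $\omega$ is the smallest variable, then
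\begin{equation}\label{eq:revlex}
\ini(\bbb+(\omega))=\ini(\bbb)+(\omega)\qquad\text{and}\qquad \ini(\bbb:\omega)=\ini(\bbb):\omega .
\end{equation}
These identities are due to Bayer and Stillman \cite{BS}; see \cite[Proposition 15.12]{Eisenbud}.

\section{Linear forms of square zero}

In this section $\omega_1,\dots,\omega_d$ are linear forms with $\omega_i^2=0$ in a commutative graded $K$-algebra, and all modules are graded modules over that algebra.

\begin{definition}\label{def:exact}
A module $L$ is \emph{exact for $(\omega_1,\dots,\omega_d)$} if the following holds for $1\le i\le d$. Every homogeneous element of $L/(\omega_1,\dots,\omega_{i-1})L$ that has degree at most $d-i$ and is killed by $\omega_i$ is a multiple of $\omega_i$.
\end{definition}

Equivalently, the kernel and the image of $\omega_1$ on $L$ agree in degrees at most $d-1$, and $L/\omega_1L$ is exact for $(\omega_2,\dots,\omega_d)$. For $d=0$ there is no condition. Direct sums of exact modules are exact.

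Without the degree bounds, this is the notion of a regular sequence over an exterior algebra used by Aramova, Avramov and Herzog \cite{AAH}. The bounded version is modelled on Kalai's theorem that exterior algebraic shifting turns a Cohen--Macaulay complex into a pure one \cite{Kalai}. We prove everything that we need.

\begin{lemma}\label{lem:extension}
Let $0\to L'\to L\to L''\to 0$ be a sequence of modules that is exact in degrees at most $d$. If $L'$ and $L''$ are exact for $(\omega_1,\dots,\omega_d)$, then so is $L$.
\end{lemma}

\begin{proof}
We use induction on $d$, and write $\omega=\omega_1$. In degrees at most $d$ we regard $L'$ as a subspace of $L$.

Suppose that $u\in L_n$, with $n\le d-1$ and $\omega u=0$. The image of $u$ in $L''$ is a multiple of $\omega$, so $u-\omega v\in L'_n$ for some $v$. This element is killed by $\omega$ in $L$, and hence in $L'$, because $n+1\le d$. It is therefore a multiple of $\omega$, and so is $u$.

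Next we claim that
\[
0\to L'/\omega L'\to L/\omega L\to L''/\omega L''\to 0
\]
is exact in degrees at most $d$. Only injectivity needs an argument. Suppose that $u\in L'_n$, with $n\le d$ and $u=\omega v$ for some $v\in L_{n-1}$. The image of $v$ in $L''$ is killed by $\omega$, so $v-\omega v_1\in L'_{n-1}$ for some $v_1$. Then $u=\omega(v-\omega v_1)\in\omega L'$. The induction hypothesis, applied to the displayed sequence and $(\omega_2,\dots,\omega_d)$, completes the proof.
\end{proof}

The next lemma is what allows us to pass to an Artinian reduction. Dividing by a regular linear form costs nothing in the degree bounds.

\begin{lemma}\label{lem:regular}
Let $L$ be exact for $(\omega_1,\dots,\omega_d)$, and let $\theta$ be a linear form that is injective on $L_n$ for all $n\le d$. Then $L/\theta L$ is exact for $(\omega_1,\dots,\omega_d)$.
\end{lemma}

\begin{proof}
Again we use induction on $d$ and write $\omega=\omega_1$. Let $n\le d-1$, and suppose that $u,v\in L_n$ satisfy $\omega u=\theta v$. Then $\theta\omega v=\omega^2u=0$. As $\omega v$ has degree at most $d$, we get $\omega v=0$. Hence $v=\omega v_1$ for some $v_1$. Now $\omega(u-\theta v_1)=0$, so $u-\theta v_1$ is a multiple of $\omega$.

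The conclusion $u\in\theta L+\omega L$ says that the kernel and the image of $\omega$ on $L/\theta L$ agree in degrees at most $d-1$. The conclusion $v\in\omega L$ says that $\theta$ is injective on $(L/\omega L)_n$ for $n\le d-1$. By induction, $L/(\omega,\theta)L$ is exact for $(\omega_2,\dots,\omega_d)$.
\end{proof}

Our supply of exact modules comes from shellings. Let $W$ be a set with $m\ge d$ elements, and put
\[
\Lambda=K[z_w: w\in W]/(z_w^2: w\in W).
\]
Since $K$ has characteristic two, every linear form in $\Lambda$ has square zero. For $U\subseteq W$ let $\Lambda_U=\Lambda/(z_w: w\notin U)$. Since $K$ is infinite, we may fix a basis $\omega_1,\dots,\omega_m$ of $\Lambda_1$ that is \emph{generic}: for every $U$, the images of $\omega_1,\dots,\omega_{|U|}$ form a basis of the linear forms in $\Lambda_U$. For a complex $\Sigma$ on $W$ we write
\[
\Lambda[\Sigma]=\Lambda/(z^J: J\notin\Sigma),\qquad\text{where } z^J=\prod_{w\in J}z_w .
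\]
As usual, $L(-k)$ is the module $L$ with all degrees raised by $k$.

\begin{lemma}\label{lem:shellable}
Let $\Sigma$ be a shellable complex on $W$ whose facets have size $\rho$, and let $k\ge0$ satisfy $k+\rho\ge d$. Then $\Lambda[\Sigma](-k)$ is exact for $(\omega_1,\dots,\omega_d)$.
\end{lemma}

\begin{proof}
First consider a module $\Lambda_U(-j)$ with $j+|U|\ge d$. By genericity and the characteristic, $\Lambda_U$ is the polynomial ring in $\omega_1,\dots,\omega_{|U|}$ modulo the squares of these forms. So for $i\le|U|$ the condition of Definition~\ref{def:exact} holds in all degrees. For $i>|U|$ the quotient by $\omega_1,\dots,\omega_{i-1}$ is concentrated in degree $j$. Since $j\ge d-|U|>d-i$, the condition is vacuous. Thus $\Lambda_U(-j)$ is exact.

Now add the facets of $\Sigma$ in a shelling order. When a facet $F$ with restriction set $R$ is added, the new ring surjects onto the previous one, which we take to be zero at the first step. The kernel has the basis $\{z^J: R\subseteq J\subseteq F\}$, and it is isomorphic to $\Lambda_{F\setminus R}(-|R|)$. After the shift by $k$ it is exact, because $k+|R|+|F\setminus R|=k+\rho\ge d$. The claim follows from Lemma~\ref{lem:extension}.
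\end{proof}

We now show that exactness forces purity.

\begin{proposition}\label{prop:criterion}
Let $\aaa$ be a proper homogeneous ideal of $S=K[y_1,\dots,y_p,\omega_d,\dots,\omega_1]$ that contains $\omega_1^2,\dots,\omega_d^2$. Suppose that $S/\aaa$ vanishes in degrees larger than $d$ and is exact for $(\omega_1,\dots,\omega_d)$. Let $\OO$ be the set of standard monomials of $\aaa$ for the reverse lexicographic order with $y_1>\dots>y_p>\omega_d>\dots>\omega_1$. Then $\OO$ is a pure order ideal of degree $d$, and it has an M-shelling by Boolean intervals.
\end{proposition}

\begin{proof}
The set $\OO$ is an order ideal. Its elements have degree at most $d$, and none is divisible by any $\omega_i^2$. We first prove the following property.
\begin{equation}\label{eq:star}
\text{If $u\in\OO$ is divisible by none of $\omega_1,\dots,\omega_i$ and $\deg u\le d-i$, then $u\omega_i\in\OO$.}
\end{equation}
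Let $\bbb$ be the image of $\aaa$ in the polynomial ring $S/(\omega_1,\dots,\omega_{i-1})$, whose smallest variable is $\omega_i$. By the first identity in \eqref{eq:revlex}, the standard monomials of $\bbb$ are the elements of $\OO$ divisible by none of $\omega_1,\dots,\omega_{i-1}$. By exactness, the ideals $\bbb:\omega_i$ and $\bbb+(\omega_i)$ agree in degrees at most $d-i$. So do their initial ideals, which are $\ini(\bbb):\omega_i$ and $\ini(\bbb)+(\omega_i)$. The monomial $u$ is not in the second of these, hence it is not in the first. This proves \eqref{eq:star}.

Call a monomial $b\in\OO$ of degree $d-k$ a \emph{root} if it is not divisible by $\omega_i$ for any $i\le\min(k+1,d)$. Applying \eqref{eq:star} with $i=k,k-1,\dots,1$ in turn shows that $b\,\omega_1\cdots\omega_k\in\OO$. So $\OO$ contains the Boolean interval
\[
Q(b)=[\,b,\ b\,\omega_1\cdots\omega_k\,],
\]
whose top element has degree $d$.

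These intervals partition $\OO$. Indeed, for $u\in\OO$ and $0\le k\le d$, let $u^{(k)}$ be obtained from $u$ by setting $\omega_1=\dots=\omega_k=1$, and put $\varphi_u(k)=k+\deg u^{(k)}$. Then $\varphi_u(0)\le d\le\varphi_u(d)$. The difference $\varphi_u(k+1)-\varphi_u(k)$ is $0$ if $\omega_{k+1}$ divides $u$, and is $1$ otherwise. So there is a largest index $k(u)$ at which $\varphi_u$ takes the value $d$. Comparing with the definition of a root, we see that $u\in Q(b)$ if and only if $b=u^{(k(u))}$. In particular, $\OO$ is pure of degree $d$.

Finally, order the intervals by increasing degree of their roots. If $v$ divides $u$, then $\varphi_v\le\varphi_u$, and so $k(v)\ge k(u)$. If the inequality is strict, then $v$ lies in an earlier interval than $u$. If $k(v)=k(u)=k$, then $v^{(k)}$ divides $u^{(k)}$ and has the same degree, so $u$ and $v$ lie in the same interval. Hence the ordering is an M-shelling.
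\end{proof}

\section{Parallel extensions}

It remains to build an exact algebra with the required Hilbert function.

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let $V$ be the vertex set of $\Delta$. Taking $P=\emptyset$ in the hypothesis shows that $m=|W|\ge d$. Let $\Lambda$ and $\omega_1,\dots,\omega_m$ be as in Section 3, and consider the ring
\[
R=\Lambda[x_v: v\in V]\,\big/\,\big(x^Pz^J : P\subseteq V,\ J\subseteq W,\ P\cup J\notin\Delta\big).
\]
It has a basis consisting of the monomials $x^az^J$ with $\operatorname{supp}(a)\cup J\in\Delta$. We sort this basis in two ways.

Sorting by $J$ gives a decomposition of $K[x]$-modules
\begin{equation}\label{eq:byJ}
R=\bigoplus_{J\in\Delta,\ J\subseteq W}z^J\,K[\st J].
\end{equation}
Let $\theta_1,\dots,\theta_d\in K[x]$ be a linear system of parameters for $K[\Delta]$. Each $K[\st J]$ is a quotient of $K[\Delta]$ and is Cohen--Macaulay of Krull dimension $d$. Hence $\theta_1,\dots,\theta_d$ is a regular sequence on each summand, and therefore on $R$. Put $A=R/(\theta_1,\dots,\theta_d)$. By \eqref{eq:byJ} and \eqref{eq:double}, the Hilbert series of $A$ is
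\[
\sum_{J\in\Delta,\ J\subseteq W}t^{|J|}h(\lk J,t)=h(\Delta^W,t).
\]
In particular, $A$ vanishes in degrees larger than $d$.

Sorting instead by $a$ gives a decomposition of $\Lambda$-modules
\[
R\cong\bigoplus_{a}\Lambda[\Delta_{\operatorname{supp}(a)}](-|a|),
\]
where $a$ ranges over the vectors in $\Nn^V$ whose support is a face, and $|a|$ is the sum of the entries. Let $P=\operatorname{supp}(a)$. The complex $\Delta_P$ is shellable, and its facets have size at least $d-|P|\ge d-|a|$. By Lemma~\ref{lem:shellable}, every summand is exact for $(\omega_1,\dots,\omega_d)$, and so $R$ is exact. Applying Lemma~\ref{lem:regular} to $\theta_1,\dots,\theta_d$ in turn shows that $A$ is exact as well.

Write $A$ as a quotient of the polynomial ring in the variables $x_v$ and $\omega_m,\dots,\omega_1$. Now apply Proposition~\ref{prop:criterion}, with the $x_v$ and $\omega_m,\dots,\omega_{d+1}$ playing the role of $y_1,\dots,y_p$.
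\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be a doubled basis of $M$. For each $b\in B$ choose an element $b'\ne b$ parallel to $b$. Since $B$ is independent, the elements $b'$ are distinct and lie outside $B$. Let $M_0$ be obtained from $M$ by deleting them, and put $\Delta=\II(M_0)$. Then $\II(M)=\Delta^B$.

Let $P$ be a face of $\Delta$. A set $J\subseteq B$ lies in $\Delta_P$ if and only if $J\setminus P$ is independent in $M_0/P$. So $\Delta_P$ is the independence complex of the direct sum of $(M_0/P)|_{B\setminus P}$ and the free matroid on $P\cap B$. In particular it is shellable. As $B\setminus P$ spans $M_0/P$, its facets have size $d-|P|+|P\cap B|\ge d-|P|$. Theorem~\ref{thm:complex} now applies with $W=B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), add a parallel copy of each element of one basis; this does not change the lattice of flats. Part (2) is the graphic case of Theorem~\ref{thm:main}. For (3), the elements of a counterexample that have a parallel partner cannot span. They therefore lie in a hyperplane, whose complement is the desired cocircuit.
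\end{proof}

\begin{remark}
Formula \eqref{eq:double} is analogous to the decomposition of the $h$-polynomial used by Klee and Samper \cite[Corollary 3.5]{KS}. Their approach seeks to realize each summand by the monomials with a prescribed support. The generic forms $\omega_i$ mix the summands with the same value of $|J|$, and it is this mixing that produces purity. The ring $A$, with multiplication by $\omega_1$ as a differential, is also a close relative of the partition complex of Adiprasito and Yashfe \cite{AY}.
\end{remark}

Counting the roots by degree in the proof of Proposition~\ref{prop:criterion} gives linear inequalities. For a matroid of rank $d$ with a doubled basis,
\begin{equation}\label{eq:cubes}
h(M,t)=\sum_{j=0}^d c_j\,t^j(1+t)^{d-j}\qquad\text{with all } c_j\ge0.
\end{equation}

\begin{example}
Let $M_0$ be the Fano matroid, and double one of its bases. The $h$-vectors of the contractions of $M_0$ by $0$, $1$, $2$ and $3$ elements of that basis are $(1,4,10,13)$, $(1,4,7)$, $(1,3)$ and $(1)$. By \eqref{eq:double}, the doubled matroid has $h$-vector $(1,7,25,44)$. Its order ideal is made of $1$, $4$, $14$ and $25$ Boolean intervals of dimensions $3$, $2$, $1$ and $0$, respectively.
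\end{example}

Doubling every vertex gives a purely numerical statement.

\begin{corollary}\label{cor:numeric}
If $(h_0,\dots,h_d)$ is the $h$-vector of a shellable complex, then the coefficients of
\[
\sum_{j=0}^d h_j\,(2t)^j(1+t)^{d-j}
\]
form a pure $O$-sequence.
\end{corollary}

\begin{proof}
Take $W=V$ in Theorem~\ref{thm:complex}. Then $\Delta_P=\st P$, which is shellable with facets of size $d$. The $h$-polynomial of $\Delta^V$ is $\sum_{F\in\Delta}(2t)^{|F|}(1-t)^{d-|F|}$. This equals the displayed polynomial, by the identity $\sum_{F}\alpha^{|F|}\beta^{d-|F|}=\sum_jh_j\alpha^j(\alpha+\beta)^{d-j}$.
\end{proof}

The parallel copies may also be subdivided, provided that they are all subdivided equally. If $M_0$ is simple and $\ell\ge2$, the matroid in the next statement is simple.

\begin{corollary}\label{cor:ears}
Let $B$ be a basis of a matroid $M_0$, and let $\ell\ge1$. Let $M$ be obtained by adding a parallel copy of each $b\in B$, and then replacing each copy by $\ell$ elements in series. Then the $h$-vector of $M$ is a pure $O$-sequence.
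\end{corollary}

\begin{proof}
Let $d=|B|$. Applying Lemma~\ref{lem:series} to each subdivided copy gives
\[
h(M,t)=\sum_{J\subseteq B}t^{\ell|J|}\,[\ell]_t^{\,d-|J|}\,h(M_0/J,t).
\]
Let $A$ and $\OO$ be the algebra and the order ideal constructed above for $\Delta=\II(M_0)$ and $W=B$. The algebra $A$ is graded separately by the degree in $x$ and the degree in $\omega$. Hence the elements of $\OO$ of degree $i$ in $\omega$ have generating function $t^i\sum_{|J|=i}h(M_0/J,t)$.

For $c\in\{0,\dots,\ell\}^d$, let $\bar c\in\{0,1\}^d$ be the indicator vector of the entries equal to $\ell$. The set
\[
\OO'=\{x^a\omega^c : c\in\{0,\dots,\ell\}^d,\ x^a\omega^{\bar c}\in\OO\}
\]
is an order ideal that realizes $h(M,t)$. If $x^a\omega^c$ is maximal in $\OO'$, then every entry of $c$ is $\ell-1$ or $\ell$, and $x^a\omega^{\bar c}$ is maximal in $\OO$. So its degree is $d(\ell-1)+d$, and $\OO'$ is pure.
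\end{proof}

\section{Series extensions}

Here it is more convenient to work with the dual matroid, in which series classes become parallel classes. The recursion below is the gluing construction of \cite[Section 2]{CKV}. As that paper points out, the difficulty in using it is a compatibility condition between the two pieces being glued. We show that the growth hypothesis propagates this condition.

Fix a set $E$ partitioned into blocks $E_1,\dots,E_n$ with $|E_k|\ge|E_1|+\dots+|E_{k-1}|$ for all $k$. Call a matroid $N$ on $E$ \emph{admissible} if elements of the same block have the same closure. Write $\nu(N)$ for the number of nonloops of $N$, and put $H(N)=h(N^*,t)$.

In this section we keep the ground set fixed by turning deleted and contracted elements into loops; this does not affect $H$. Recall that $N'$ is a \emph{quotient} of $N$ if $\cl_N(X)\subseteq\cl_{N'}(X)$ for all $X\subseteq E$. We use three standard facts:
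\begin{itemize}
\item a quotient of $N$ with the same rank as $N$ is equal to $N$;
\item $N/F$ is a quotient of $N\backslash F$;
\item if $N'$ is a quotient of $N$, then $N'/F$ is a quotient of $N/F$.
\end{itemize}

We attach to each admissible matroid $N$ of rank $r$ a set $\Gamma(N)\subseteq\Nn^r$ of exponent vectors. If $r=0$, it consists of the empty vector. Otherwise let $F$ be the parallel class that contains the last block of nonloops. We call $F$ the \emph{leading class}, and we set
\begin{equation}\label{eq:gamma}
\Gamma(N)=\{(u,a): u\in\Gamma(N/F),\ 0\le a<|F|\}\ \sqcup\ \{(u,a+|F|): (u,a)\in\Gamma(N\backslash F)\}.
\end{equation}
The second part is omitted if $N\backslash F$ has rank less than $r$. Both minors are admissible and have $\nu(N)-|F|$ nonloops. The hypothesis on the blocks gives
\begin{equation}\label{eq:lead}
\nu(N)-|F|\le|F|.
\end{equation}

\begin{proposition}\label{prop:series}
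Let $N$ be an admissible matroid of rank $r$.
\begin{enumerate}
\item The set $\Gamma(N)$ is a pure order ideal of degree $\nu(N)-r$ that realizes $H(N)$.
\item If $N'$ is an admissible quotient of $N$ of rank $r-1$, and $(u,a)\in\Gamma(N)$, then $u\in\Gamma(N')$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both statements by induction on $\nu(N)$. The case $r=0$ is trivial, so let $r\ge1$ and let $F$ be the leading class.

Suppose that the second part of \eqref{eq:gamma} is present. Then $N/F$ is a quotient of $N\backslash F$ of rank one less, and statement (2) for $N\backslash F$ applies. Whether or not that part is present, we conclude that
\begin{equation}\label{eq:proj}
(u,a)\in\Gamma(N)\quad\Longrightarrow\quad u\in\Gamma(N/F).
\end{equation}
Since $\Gamma(N/F)$ and $\Gamma(N\backslash F)$ are order ideals, \eqref{eq:proj} implies that $\Gamma(N)$ is an order ideal. The maximal elements of each part of \eqref{eq:gamma} have degree $\nu(N)-r$, so it is pure. Finally, Lemma~\ref{lem:series} applied to $N^*$ reads
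\[
H(N)=[\,|F|\,]_t\,H(N/F)+t^{|F|}H(N\backslash F),
\]
with the second term omitted exactly when deleting $F$ lowers the rank of $N$. This is the recursion \eqref{eq:gamma}, which proves (1).

For (2), it suffices by \eqref{eq:proj} to show that $\Gamma(N/F)\subseteq\Gamma(N')$. Either all elements of $F$ are loops of $N'$, or none is. In the first case $N'$ is a quotient of $N/F$ of the same rank, so $N'=N/F$ and we are done.

In the second case $r\ge2$. Every loop of $N$ is a loop of $N'$, so the two matroids have the same last block of nonloops. Hence the leading class $F'$ of $N'$ contains $F$, and $N'/F'=N'/F$ is a quotient of $N/F$ of rank $r-2$. Let $(v,b)\in\Gamma(N/F)$. Statement (2) for $N/F$ gives $v\in\Gamma(N'/F')$. Statement (1) for $N/F$, together with \eqref{eq:lead}, gives
\[
b\le\nu(N)-|F|-(r-1)<|F|\le|F'|.
\]
Thus $(v,b)$ lies in the first part of \eqref{eq:gamma} for $N'$.
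\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Take the series classes of $M$ as the blocks. The matroid $M^*$ is admissible, and $H(M^*)=h(M,t)$. Apply Proposition~\ref{prop:series}(1).
\end{proof}

\section{Further Questions}

A doubled basis and its copy are two disjoint bases. It is natural to ask whether this is all that is needed.

\begin{question}\label{q:two}
Is the $h$-vector of every matroid with two disjoint bases a pure $O$-sequence?
\end{question}

A positive answer would cover all $4$-edge-connected graphs. Our algebra cannot be used as it stands. If $M$ is simple and has rank at least two, then $h_2=\binom{h_1+1}{2}$, so no algebra with this Hilbert function contains a nonzero linear form of square zero. The inequalities \eqref{eq:cubes} make sense for every matroid, however, and they offer a first test. Note that $c_1=|E|-2d$ for a loopless matroid on $E$, so some assumption of this kind is necessary.

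\begin{question}
Do the inequalities \eqref{eq:cubes} hold for every matroid with two disjoint bases?
\end{question}

In characteristic $p$, linear combinations of forms with vanishing $p$-th powers again have vanishing $p$-th powers. This suggests replacing parallel pairs by longer circuits.

\begin{question}
Does Stanley's conjecture hold for every matroid that is spanned by its circuits of size at most three?
\end{question}

Finally, Theorems~\ref{thm:main} and~\ref{thm:series} show that a counterexample could always be repaired, either by adding parallel elements or by enlarging its series classes. The case that both methods leave untouched is that of many large series classes of comparable size.

\begin{question}
Can the growth condition in Theorem~\ref{thm:series} be removed for matroids of corank three?
\end{question}

\begin{thebibliography}{CDMPY25}

\bibitem[AY21]{AY} K.~Adiprasito and G.~Yashfe, \emph{The partition complex: an invitation to combinatorial commutative algebra}, in Surveys in Combinatorics 2021, Cambridge Univ. Press, 2021.

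\bibitem[AAH00]{AAH} A.~Aramova, L.~Avramov and J.~Herzog, \emph{Resolutions of monomial ideals and cohomology over exterior algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000).

\bibitem[BS87]{BS} D.~Bayer and M.~Stillman, \emph{A criterion for detecting $m$-regularity}, Invent. Math. \textbf{87} (1987).

\bibitem[Bj\"o92]{bjorner} A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in Matroid Applications, Cambridge Univ. Press, 1992.

\bibitem[CS18]{CS} F.~Castillo and J.~A. Samper, \emph{Finiteness theorems for matroid complexes with prescribed topology}, arXiv:1809.00281.

\bibitem[Cha97]{Chari} M.~K. Chari, \emph{Two decompositions in topological combinatorics with applications to matroid complexes}, Trans. Amer. Math. Soc. \textbf{349} (1997).

\bibitem[CKV12]{CKV} A.~Constantinescu, T.~Kahle and M.~Varbaro, \emph{Generic and special constructions of pure $O$-sequences}, arXiv:1212.3426.

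\bibitem[CV12]{CV} A.~Constantinescu and M.~Varbaro, \emph{$h$-vectors of matroid complexes}, arXiv:1212.3226.

\bibitem[CDMPY25]{CDMPY} S.~Corry, A.~Dochtermann, S.~McClain, D.~Perkinson and L.~Yi, \emph{Cycle systems, coparking functions, and $h$-vectors of matroids}, preprint, 2025.

\bibitem[Dal17]{Dall} A.~Dall, \emph{Internally perfect matroids}, Electron. J. Combin. \textbf{24} (2017).

\bibitem[DKK12]{DKK} J.~A. De~Loera, Y.~Kemper and S.~Klee, \emph{$h$-vectors of small matroid complexes}, Electron. J. Combin. \textbf{19} (2012).

\bibitem[Eis95]{Eisenbud} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem[HSZ13]{HSZ} H.~T. H\`a, E.~Stokes and F.~Zanello, \emph{Pure $O$-sequences and matroid $h$-vectors}, Ann. Comb. \textbf{17} (2013).

\bibitem[HLO21]{HLO} A.~He, P.~Lai and S.~Oh, \emph{The $h$-vector of a positroid is a pure $O$-sequence}, arXiv:2112.05243.

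\bibitem[Kal02]{Kalai} G.~Kalai, \emph{Algebraic shifting}, in Computational Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. \textbf{33}, 2002.

\bibitem[KS14]{KS} S.~Klee and J.~A. Samper, \emph{Lexicographic shellability, matroids and pure order ideals}, arXiv:1406.1951.

\bibitem[Mer01]{Merino} C.~Merino, \emph{The chip firing game and matroid complexes}, Discrete Math. Theor. Comput. Sci. Proc. \textbf{AA} (2001).

\bibitem[MNRV10]{MNRV} C.~Merino, S.~D. Noble, M.~Ram\'irez-Ib\'a\~nez and R.~Villarroel-Flores, \emph{On the structure of the $h$-vector of a paving matroid}, arXiv:1008.2031.

\bibitem[Oh13]{Oh13} S.~Oh, \emph{Generalized permutohedra, $h$-vectors of cotransversal matroids and pure $O$-sequences}, Electron. J. Combin. \textbf{20} (2013).

\bibitem[Oh26]{Oh26} S.~Oh, \emph{Relaxed coparking functions and Stanley's conjecture for matroid $h$-vectors}, arXiv:2609.17446.

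\bibitem[Oxl11]{Oxley} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford Univ. Press, 2011.

\bibitem[Sch10]{Schweig} J.~Schweig, \emph{On the $h$-vector of a lattice path matroid}, Electron. J. Combin. \textbf{17} (2010).

\bibitem[Sta77]{Stanley77} R.~P. Stanley, \emph{Cohen--Macaulay complexes}, in Higher Combinatorics, Reidel, 1977.

\bibitem[Sta96]{greenbook} R.~P. Stanley, \emph{Combinatorics and Commutative Algebra}, second edition, Birkh\"auser, 1996.

\end{thebibliography}
\end{document}
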